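\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb CP^2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\setdif}{\smallsetminus}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{Unbounded families of self-dual metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compactness theorems for self-dual metrics of constant scalar curvature
assume an $L^2$ bound on the curvature. We show that no such bound holds on
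the connected sum $n\CP$ of $n\geq5$ complex projective planes. On one
connected component of the moduli space the Yamabe constant takes every
negative value, and the conformal laplacian has arbitrarily many negative
eigenvalues.

We also show that the self-dual structures on this one manifold degenerate
to infinitely many topologically distinct orbifolds, all with the same
bubbles.

The metrics are obtained by resolving the cyclic singularities of
conformally flat orbifolds associated to tangles in the $3$-ball. The
resolved $4$-manifold does not depend on the knotting of the tangle or on
its hyperbolic structure, and these can be made as complicated as we please.
\end{abstract}

\maketitle

\section{Introduction and main theorems}

A conformal structure $c$ on an oriented $4$-manifold $M$ is
\emph{self-dual} if the component $W_-$ of its Weyl curvature vanishes. The
basic compact examples live on $n\CP$, and are due to Poon~\cite{Poon},
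Donaldson--Friedman~\cite{DF}, Floer~\cite{Flo}, LeBrun~\cite{LeB} and
Joyce~\cite{Joy}. Their moduli spaces are finite-dimensional~\cite{KK}, but
little is known about them in the large.

The usual approach is to represent $c$ by a metric of unit volume and
constant scalar curvature equal to the \emph{Yamabe constant}
\begin{equation*}
Y(c)=\inf_{u\neq0}\frac{\cE(u)}{\bigl(\int_Mu^4\bigr)^{1/2}},\qquad
\cE(u)=\int_M\bigl(6|du|^2+su^2\bigr).
\end{equation*}
Tian--Viaclovsky~\cite{TV} and Anderson~\cite{And} proved that a sequence of
such metrics subconverges to an orbifold, given a non-collapsing condition
and a uniform $L^2$ bound on the curvature. For a self-dual metric with
trace-free Ricci tensor $r_0$, we have
\begin{equation*}
\int_M|W_+|^2=12\pi^2\tau,\qquad
\int_M\Bigl(\frac{s^2}{24}-\frac{|r_0|^2}2\Bigr)=4\pi^2(2\chi-3\tau).
\end{equation*}
Since $Y(c)$ never exceeds its value on the round sphere, the $L^2$ bound is
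therefore equivalent to a lower bound for $Y(c)$.

For Einstein metrics the $L^2$ bound is supplied by the topology of $M$. For
self-dual metrics it can fail when the fundamental group is large, as one
sees from the product of a hyperbolic $3$-manifold with a long circle. The
question is whether it holds on $n\CP$. Kim~\cite{Kim} found that $Y$ can be
negative there when $n$ is large, and LeBrun and Maskit~\cite{LM} proved
that it changes sign for every $n\geq5$. Our first result is that there is
no lower bound at all. We write $\nu(c)$ for the number of negative
eigenvalues of the conformal laplacian, that is, the index of the quadratic
form $\cE$.

\begin{result}\label{thma}
For each $n\geq5$ there is a continuous path $c_t$, $t\geq0$, of
unobstructed self-dual conformal structures on $n\CP$ such that $Y(c_0)>0$
and
\begin{equation*}
Y(c_m)\leq-\sqrt m,\qquad\nu(c_m)\geq m\qquad\text{for }m=1,2,\ldots
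\end{equation*}
\end{result}

Here \emph{unobstructed} means that the linearization of $W_-$ is
surjective. By the Cauchy--Schwarz inequality, \emph{every} metric in $c_m$
has $\int s^2\geq m$, so the $L^2$ bound cannot be recovered by a better
choice of conformal factor. Since $Y$ is continuous, every negative number
is the scalar curvature of a self-dual metric of unit volume on $n\CP$.
Likewise, for every $j$, the $j$th eigenvalue of the conformal laplacian
vanishes somewhere along the path.

The same behaviour can be transplanted to other manifolds.

\begin{result}\label{thmb}
Suppose that the compact connected oriented $4$-manifold $M$ carries an
unobstructed self-dual structure, and let $n\geq5$. Then $-Y$ and $\nu$ are
unbounded above on the set of self-dual structures on $M\#n\CP$.
\end{result}

In the absence of a curvature bound, one might still hope that only finitely
many orbifolds can arise at the boundary of the moduli space. This also
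fails. By a \emph{labelled tangle} we mean a finite collection of disjoint
oriented arcs, properly embedded in the $3$-ball, the $j$th of which is
labelled by coprime integers $p_j>q_j>0$. It defines a $3$-orbifold $N$ with
cone angle $2\pi/p_j$ along the $j$th arc. By a \emph{hyperbolic structure}
on the tangle we mean an identification of $N$ with
$(\cH^3\cup\Omega)/\Gamma$, where $\Gamma$ is a non-elementary convex
cocompact Kleinian group with domain of discontinuity $\Omega$. In
\S\ref{sec:orb} we associate to these data a compact conformally flat
$4$-orbifold $O_\Gamma$, with isolated singular points and orbifold
fundamental group $\Gamma$. Put
\begin{equation}\label{eq:n0}
n_0=\sum_j\bigl(\ell(p_j,q_j)+\ell(p_j,p_j-q_j)\bigr),
\end{equation}
where $\ell(p,q)$ is the length of the Hirzebruch--Jung continued fraction
of $p/q$.

\begin{result}\label{thmc}
For every labelled tangle with a hyperbolic structure, and every
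$n\geq n_0$, the orbifold $O_\Gamma$ is a limit of circle-invariant
self-dual structures on $n\CP$.
\end{result}

The convergence is in $C^2$ on compact subsets of the complement of a finite
set, consisting of the singular points and $n-n_0$ others. Note that $n_0$
depends only on the labels. For two arcs of orders $2$ and $3$ it is equal
to $5$, and by knotting these arcs we obtain our last result.

\begin{result}\label{thmd}
For each $n\geq5$, infinitely many compact orbifolds, with pairwise
non-isomorphic orbifold fundamental groups, arise as limits of self-dual
structures on $n\CP$. Each has four singular points, of orders $2,2,3,3$.
\end{result}

Throughout, $n\CP$ has its standard smooth structure. We do not settle the
case $n\leq4$. Nor do we decide whether the structures in Theorem~\ref{thmd}
lie in different components of the moduli space, so the question of its
connectedness is left open.

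\vspace{5pt} The closest earlier work is that of LeBrun and
Maskit~\cite{LM}. They resolved Kleinian orbifolds with group $\Z_2*\Z_3$,
and read off the sign of $Y$ from the dimension of the limit set.
Theorems~\ref{thma} and~\ref{thmb} use the same group, but push it towards a
geometrically infinite limit, where Canary's work on degenerate
ends~\cite{Can1,Can2} gives control of the size of $Y$. Degenerating
quasi-Fuchsian groups were used for another purpose by Bishop and
LeBrun~\cite{BL}. For Theorems~\ref{thmc} and~\ref{thmd} the groups need not
be virtually free, and $O_\Gamma$ may be obstructed. We get round this by
showing that no obstruction is invariant under the circle action.

Section~2 describes the orbifolds and identifies their resolutions. In
Section~3 we put self-dual structures on the resolutions and prove
Theorem~\ref{thmc}. The last two sections contain the hyperbolic geometry
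needed for the other theorems.

\subsection*{A note on orientations}
We give $\CP$ its complex orientation, so that the Fubini--Study metric is
self-dual. Non-compact scalar-flat K\"ahler surfaces will always be given
the opposite of their complex orientation. They are then self-dual, and
their exceptional curves have positive definite intersection matrix.

\section{Tangles, orbifolds and resolutions}

\subsection{The conformally flat orbifold of a tangle}\label{sec:orb}

Fix a labelled tangle with a hyperbolic structure. The group $\Gamma$ is
normally generated by the meridians of the arcs, and its abelianization is
$\bigoplus_j\Z/p_j$. Hence there is a character
$\kappa\colon\Gamma\to SO(2)$ which sends the $j$th meridian to the rotation
through $2\pi q_j/p_j$. Every element of finite order is conjugate to a
power of a meridian, so $\ker\kappa$ is a torsion-free subgroup of finite
index.

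We let $\Gamma$ act on $\cH^5$ and on its boundary $S^4$ by
\begin{equation*}
\gamma\mapsto(\gamma,\kappa(\gamma))\in SO_0(3,1)\times SO(2)\subset SO_0(5,1).
\end{equation*}
This action is convex cocompact, with the original limit set
$\Lambda\subset S^2\subset S^4$. We define
\begin{equation*}
O_\Gamma=(S^4\setdif\Lambda)/\Gamma,\qquad
V=\bigl(\cH^5\cup(S^4\setdif\Lambda)\bigr)/\Gamma.
\end{equation*}
Thus $V$ is a compact $5$-orbifold which retracts onto $N$, and its boundary
$O_\Gamma$ is conformally flat.

The factor $SO(2)$ commutes with $\Gamma$, and so acts on $O_\Gamma$. The
orbit space is $N$ and the fixed set is the $2$-sphere $\Omega/\Gamma$. The
orbits can be contracted to fixed points, so the orbifold fundamental group
of $O_\Gamma$ is $\Gamma$.

A meridian acts on $S^4=\C^2\cup\{\infty\}$, in suitable coordinates, by
\begin{equation}\label{eq:cyc}
(z,w)\mapsto(e^{2\pi i/p}z,e^{2\pi iq/p}w),
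\end{equation}
and the circle acts by rotating $w$. The only fixed points of \eqref{eq:cyc}
are $0$ and $\infty$. Hence $O_\Gamma$ has an isolated singular point at
each end of each arc, and no others. Inversion reverses orientation, so if
we use complex coordinates inducing the opposite of the orientation of
$O_\Gamma$, then one end has type $(p,q)$ and the other has type $(p,p-q)$.

\subsubsection{Test functions}
The complement of $S^2$ in $S^4$ is conformal to the product
$\cH^3\times S^1$, in which the circle has length $2\pi$ and $s=-6$. A
compactly supported Lipschitz function $u$ on $\cH^3/\Gamma$ pulls back to a
function on $O_\Gamma$ which vanishes near the fixed sphere. With respect to
the product metric,
\begin{equation}\label{eq:test}
\cE(u)=12\pi\int_{\cH^3/\Gamma}\bigl(|du|^2-u^2\bigr),\qquad
\int_{O_\Gamma}u^4=2\pi\int_{\cH^3/\Gamma}u^4.
\end{equation}

\subsection{Resolving the singularities}\label{sec:res}

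Let $X_{p,q}$ be the minimal resolution of the quotient of $\C^2$ by
\eqref{eq:cyc}. It is simply connected, and its exceptional divisor is a
chain of $\ell(p,q)$ spheres. Calderbank and Singer~\cite{CS}, using the
construction of Joyce~\cite{Joy}, showed that $X_{p,q}$ carries an
asymptotically locally euclidean (ALE) scalar-flat K\"ahler metric, invariant
under the diagonal $2$-torus. By~\cite[Proposition~12]{CLW}, adding a point
at infinity gives a compact self-dual orbifold $\widehat X_{p,q}$. We
include the blow-up of $\C^2$, with the Burns metric, as the case of the
trivial group. Its compactification is $\CP$.

Given $n\geq n_0$, choose $n-n_0$ smooth points on the fixed sphere of
$O_\Gamma$. Let $M_\Gamma$ be the manifold obtained by replacing
neighbourhoods of these points, and of the singular points, by the
corresponding ALE spaces. At each point the circle acts as a subgroup of the
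diagonal torus, so it acts smoothly on $M_\Gamma$.

\begin{prop}\label{prop:top}
$M_\Gamma$ is diffeomorphic to $n\CP$ as an oriented manifold.
\end{prop}

\subsubsection{Proof}
The smooth part of $O_\Gamma$ has fundamental group $\Gamma$, and attaching
the ALE spaces kills the meridians. So $M_\Gamma$ is simply connected, as is
the underlying space of $O_\Gamma$. The Euler characteristic of the latter
is that of the fixed set, namely $2$, and so it is a rational homology
sphere. The rational second homology of $M_\Gamma$ therefore has the $n$
exceptional curves as a basis, and the intersection form is positive
definite.

By Fintushel's classification~\cite{Fin} and the Poincar\'e conjecture, a
compact simply connected $4$-manifold with a non-trivial smooth circle
action is diffeomorphic to a connected sum of copies of $S^4$, $\CP$,
$\overline{\CP}$ and $S^2\times S^2$. The only such sum with positive
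definite form of rank $n$ is $n\CP$.

\subsubsection{Example}\label{ex:23}
Take two arcs, labelled $(2,1)$ and $(3,1)$. Then
$\ell(2,1)=\ell(3,1)=1$ and $\ell(3,2)=2$, so $n_0=5$. The ALE spaces are
two copies of the Eguchi--Hanson space, the LeBrun metric on
$\mathcal O(-3)$, and a Gibbons--Hawking space with three collinear centres.
If the tangle is trivial, then $\Gamma\cong\Z_2*\Z_3$, as in~\cite{LM}.

\section{Self-dual structures on the resolutions}

\subsection{Obstruction spaces}

Let $\cW_\pm=S^2_0\Lambda^2_\pm$ be the two bundles of Weyl tensors, and let
$D_\pm$ be the linearization of $W_\pm$, acting on trace-free symmetric
tensors. We abbreviate $D_-$ to $D$. At a self-dual metric, the formal
adjoint of $D$ is a constant multiple of the conformally invariant operator
\begin{equation*}
Z\mapsto\bigl(\nabla^a\nabla^c+\tfrac12r^{ac}\bigr)Z_{abcd},
\end{equation*}
where $r$ is the Ricci tensor and $Z$ has the conformal weight of the Weyl
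curvature. With this weight, the $L^2$ norm of $Z$ is conformally invariant.
The symbol of $D^*$ is injective, since an element of $\cW_-$ is determined
by $Z_{abcd}\xi^a\xi^c$ for any real $\xi\neq0$.

The \emph{obstruction space} of a compact self-dual orbifold is $\ker D^*$.
It vanishes for the compactification of any ALE scalar-flat K\"ahler surface
by~\cite[Theorem~4.2]{LM}, and in particular for each $\widehat X_{p,q}$.
For $O_\Gamma$ we use the standard comparison with the cohomology of the
sheaf of conformal Killing fields.

\begin{prop}\label{prop:obs}
The obstruction space of $O_\Gamma$ contains no nonzero circle-invariant
element. If $\Gamma$ is virtually free, then it is zero.
\end{prop}

\subsubsection{Proof}
All the spaces below become manifolds on passing to the finite cover defined
by $\ker\kappa$. We may work there and take invariants under the deck group.

The conformal Killing fields on $O_\Gamma$ form the local system associated
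to $\fg=\so(5,1)$. By Gasqui--Goldschmidt~\cite{GG}, it has a resolution by
natural differential operators which begins
\begin{equation*}
TO_\Gamma\longrightarrow S^2_0T^*O_\Gamma
\xrightarrow{(D_+,D_-)}\cW_+\oplus\cW_-
\xrightarrow{D_+^*-D_-^*}S^2_0T^*O_\Gamma.
\end{equation*}
If $D^*Z=0$, then $(0,Z)$ defines a class in $H^2(O_\Gamma;\fg)$. If this
class vanishes, then $Z=Dh$ for some $h$, and
$\|Z\|^2=\langle h,D^*Z\rangle=0$. So $\ker D^*$ injects equivariantly into
$H^2(O_\Gamma;\fg)$.

The local system extends over $V$, and we have an equivariant exact sequence
\begin{equation*}
H^2(V;\fg)\longrightarrow H^2(O_\Gamma;\fg)\longrightarrow H^3(V,O_\Gamma;\fg).
\end{equation*}
The first term is $H^2(\Gamma;\fg)$. The last is its dual, by Poincar\'e
duality and the Killing form. Both vanish if $\Gamma$ is virtually free.

In general, the circle fixes $N\subset V$ pointwise, so it acts on
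$H^2(\Gamma;\fg)$ through its adjoint action on $\fg$. The invariant part is
therefore
\begin{equation*}
H^2(\Gamma;\so(3,1))\oplus H^2(\Gamma;\R).
\end{equation*}
The second summand is the second real cohomology of the underlying space of
$N$, which is a ball. For the first, we use the fact that for a
non-elementary hyperbolic $3$-manifold of finite topological type,
restriction to the boundary is an isomorphism on $H^2$ with coefficients in
$\so(3,1)$; see~\cite[Theorem~0.1]{MP}. On a boundary surface, $H^2$ is dual
to $H^0$. This vanishes, because in the convex cocompact case each boundary
subgroup is non-elementary. The result follows.

\subsection{Gluing}

The next theorem is an equivariant form of the gluing theorems of
Donaldson--Friedman~\cite{DF}, Floer~\cite{Flo}, LeBrun--Singer~\cite{LS}
and Kovalev--Singer~\cite{KS}. Since we assume only that the
\emph{invariant} obstructions vanish, we include a proof. It follows the
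method of cylindrical necks used in~\cite{Flo,KS}.

\subsubsection{Data}
\begin{itemize}
\item $G$ is the circle or the trivial group.
\item $P_0,\ldots,P_k$ are compact self-dual orbifolds with isolated
singular points, on which $G$ acts conformally.
\item $x_1,\ldots,x_k\in P_0$ and $y_j\in P_j$ ($j\geq1$) are distinct fixed
points, which include all the singular points.
\item For each $j\geq1$, we are given an equivariant orientation-reversing
isometry between the tangent cones at $x_j$ and $y_j$.
\end{itemize}
These data determine a generalized connected sum $M$, which is a smooth
$G$-manifold. We write $P_j^\circ$ for the complement of the marked points
in $P_j$.

\begin{thm}\label{thm:glue}
Suppose that no $P_j$ has a nonzero $G$-invariant obstruction. Then for all
large $T$ there is a $G$-invariant self-dual structure $c(T)$ on $M$, with
no nonzero $G$-invariant obstruction. As $T\to\infty$, it converges in $C^2$
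to the given structure on each compact subset of each $P_j^\circ$.
\end{thm}

\subsubsection{The approximate solution}\label{sec:approx}
Choose an invariant metric $g$ on $P_j$. Let $\rho$ be the distance from a
marked point, and put $t=-\log\rho$. Then
\begin{equation*}
\rho^{-2}g=dt^2+g_{S^3}+O(e^{-2t}),
\end{equation*}
together with all derivatives. In this way we obtain an invariant self-dual
metric $g_j$ on $P_j^\circ$ with asymptotically cylindrical ends.

Identify the matching ends by $t\mapsto2T-t$, and interpolate between the
two metrics where $|t-T|\leq1$. This gives an invariant metric $g_T$ on $M$.
Its injectivity radius is bounded below, and all derivatives of its
curvature are bounded, uniformly in $T$. Moreover $W_-(g_T)$ is supported in
the regions $|t-T|\leq1$, and it is $O(e^{-2T})$ in every Sobolev norm.

\subsubsection{The linear estimate}
We claim that for large $T$, all invariant sections $Z$ of $\cW_-$ over
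$(M,g_T)$ satisfy
\begin{equation}\label{eq:est}
\|Z\|_{L^2_2}\leq C\|D^*Z\|_{L^2},
\end{equation}
with $C$ independent of $T$.

First we prove \eqref{eq:est} on the cylinder $\R\times S^3$, for all $Z$.
Take the Fourier transform in $t$. The elliptic estimate for $D^*$ deals
with large frequencies. For bounded frequencies it suffices, by compactness,
to show that $D^*$ annihilates no nonzero section $e^{i\xi t}Z_0$ with $\xi$
real and $Z_0$ independent of $t$.

By conformal invariance, such a section gives a solution $Z$ on
$\R^4\setdif\{0\}$ whose cartesian components are homogeneous of degree
$-2-i\xi$. It is locally integrable, and $\partial^a\partial^cZ_{abcd}$ is a
distribution supported at $0$ and homogeneous of degree $-4-i\xi$. Hence it
equals $a_{bd}\,\delta$ for some constants $a_{bd}$. Now $Z_{abcd}$ is skew
in $a$ and $b$, so $a_{bd}\,\partial^b\delta=0$, and thus $a_{bd}=0$. By
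elliptic regularity $Z$ is smooth at the origin, and its homogeneity forces
$Z=0$.

Next we prove \eqref{eq:est} for invariant sections over $(P_j^\circ,g_j)$.
By the first step it holds for sections supported far out on the ends. Hence
it holds in general after adding $C\|Z\|_{L^2_1(K)}$ to the right-hand side,
for some compact set $K$. By Rellich's lemma this term can be dropped,
provided that $D^*$ has no invariant kernel in $L^2$.

An element $Z$ of this kernel is square-integrable on the compact orbifold
$P_j$. In a local cover near a marked point, $D^*Z$ is then a distribution
of class $L^2_{-2}$ supported at one point. In four dimensions such a
distribution is zero. So $Z$ extends smoothly to an invariant obstruction on
$P_j$, and vanishes by hypothesis.

Finally, choose an invariant partition of unity $(\beta_j)$ on $M$ such that
$\beta_j$ is supported in the part $t\leq3T/2$ of $P_j^\circ$, and its first
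two derivatives are $O(1/T)$. On this support, $g_T-g_j=O(e^{-T})$. Applying
the second step to each $\beta_jZ$ and summing, we get
\begin{equation*}
\|Z\|_{L^2_2}\leq C\|D^*Z\|_{L^2}+O(1/T)\|Z\|_{L^2_2},
\end{equation*}
which proves the claim.

\subsubsection{Proof of Theorem~\ref{thm:glue}}
The operator $DD^*$ of $g_T$ is elliptic and self-adjoint, and commutes with
$G$. By \eqref{eq:est} it is invertible on invariant sections. Since the
geometry is uniformly bounded, $R=D^*(DD^*)^{-1}$ is a right inverse of $D$
whose norm as a map $L^2_3\to L^2_5$ is bounded independently of $T$.

For a trace-free symmetric endomorphism $h$, let $F(h)$ be the
anti-self-dual Weyl curvature of $g_T(e^h\cdot,\cdot)$, transported to the
bundle $\cW_-$ of $g_T$ by the isometry $e^{h/2}$. Then
$F(h)=F(0)+Dh+Q(h)$. As $L^2_3$ is an algebra, we have
\begin{equation*}
\|Q(h)-Q(h')\|_{L^2_3}\leq
C\bigl(\|h\|_{L^2_5}+\|h'\|_{L^2_5}\bigr)\|h-h'\|_{L^2_5}
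\end{equation*}
for small $h$ and $h'$, again uniformly in $T$. So for large $T$ the map
$f\mapsto-F(0)-Q(Rf)$ is a contraction of a fixed small ball of invariant
sections in $L^2_3$. Its fixed point gives an invariant solution $h=Rf$ of
$F(h)=0$, which is $O(e^{-2T})$ in $L^2_5$ and hence in $C^2$.

We have $h=D^*Z$, where $Z\in L^2_7\subset C^{4,1/2}$ solves the elliptic
equation $F(D^*Z)=0$. Therefore $h$ is smooth. The estimate \eqref{eq:est}
survives a $C^2$-small change of metric, so the new structure has no
invariant obstructions. This completes the proof.

\subsubsection{Remark}\label{rem:fam}
If the data vary in a compact smooth family, then the constants above are
uniform, and the fixed point depends continuously on the data and on $T$.
Given a smooth path of data parameterized by $t\geq0$, we therefore obtain a
continuous path of self-dual structures on $M$ by taking $T=T(t)$ to be any
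sufficiently large smooth function.

\subsubsection{Proof of Theorem~\ref{thmc}}
Apply Theorem~\ref{thm:glue} with $G$ the circle, $P_0=O_\Gamma$, and
$P_1,\ldots,P_k$ the compactified ALE spaces of \S\ref{sec:res}. The
hypothesis holds by Proposition~\ref{prop:obs} and the vanishing theorem
quoted before it. The resulting manifold is $n\CP$ by
Proposition~\ref{prop:top}.

\section{Degenerate ends and the Yamabe constant}

In this section the tangle is the trivial one of Example~\ref{ex:23}, and we
vary its hyperbolic structure.

\subsection{A geometrically infinite limit}

For $z\in\C$, define a representation $\phi_z$ of $\Z_2*\Z_3$ in $PSL_2(\C)$
by sending the generators to
\begin{equation*}
\begin{pmatrix}i&1\\0&-i\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}e^{i\pi/3}&0\\z&e^{-i\pi/3}\end{pmatrix}.
\end{equation*}
Write $\Gamma_z$ for its image. The trace of the product of these matrices
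takes every complex value. So for some $z_0$, the group $\Gamma_{z_0}$ is a
convex cocompact Fuchsian group, generated by rotations through $\pi$ and
$2\pi/3$ about two distant points of $\cH^2$. The corresponding orbifold $N$
is the product of an interval and a disc with two cone points, which is the
trivial tangle.

The set of $z$ for which $\phi_z$ is faithful and convex cocompact is open.
Let $U$ be the component which contains $z_0$. By the stability of convex
cocompact groups, the orbifolds $O_{\Gamma_z}$, $z\in U$, form a smooth
locally trivial family.

\begin{prop}\label{prop:fns}
For every $m$ there exist $z_m\in U$ and Lipschitz functions
$u_1,\ldots,u_m$ on $\cH^3/\Gamma_{z_m}$, with disjoint compact supports,
such that
\begin{equation}\label{eq:fns}
0\leq u_j\leq1,\qquad\int u_j^2>1,\qquad\int|du_j|^2<\frac12\int u_j^2.
\end{equation}
\end{prop}

\subsubsection{Proof}
We first find a degenerate group by the counting argument of
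Bers~\cite{Bers}. The set of $z$ for which $\phi_z$ is discrete and faithful
is closed~\cite{Jor}. It does not contain $0$, since $\phi_0$ is reducible.
Hence $\partial U$ separates the plane, and so is uncountable. For each
element $\gamma$ of infinite order, $\operatorname{tr}^2\phi_z(\gamma)$ is a
polynomial in $z$ which differs from $4$ at $z_0$. So only countably many of
the groups on $\partial U$ contain a parabolic element.

Choose $z_\infty\in\partial U$ such that $\Gamma_{z_\infty}$ has no
parabolics. This group is discrete and isomorphic to $\Z_2*\Z_3$, and it is
not convex cocompact. Its subgroup $\ker\kappa$ is free of rank $2$. Let
$N'$ be the quotient of $\cH^3$ by this subgroup. By the tameness
theorem~\cite{Agol,CG}, $N'$ is the interior of a handlebody. Its only end
is geometrically infinite, so $N'$ has infinite volume and is equal to its
convex core.

We now use two theorems of Canary.
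\begin{enumerate}
\item A topologically tame hyperbolic $3$-manifold is analytically
tame~\cite{Can1}. In our case this gives an exhaustion of $N'$ by compact
sets $K_i$ such that the $1$-neighbourhood of $\partial K_i$ has volume at
most a constant $L$.
\item If an algebraic limit of torsion-free Kleinian groups is topologically
tame and its limit set is the whole sphere, then it is also the geometric
limit~\cite[Theorem~9.2]{Can2}.
\end{enumerate}

On $\cH^3/\Gamma_{z_\infty}$, let $d_i$ be the distance from the image of
$K_i$, and put $f_i=\max(0,1-d_i)$. These functions have compact support,
increase to $1$, and satisfy $\int|df_i|^2\leq L$. For $i'>i$, the function
$u=f_{i'}-f_i$ vanishes on the image of $K_i$ and has $\int|du|^2\leq4L$.
Also $\int u^2\to\infty$ as $i'\to\infty$. Choosing pairs $(i,i')$ further
and further out, we obtain $m$ functions with disjoint compact supports
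which satisfy \eqref{eq:fns} on $\cH^3/\Gamma_{z_\infty}$.

Let $z\to z_\infty$ within $U$. By (2), the subgroups $\ker\kappa$ converge
geometrically. There are only six cosets, so the groups $\Gamma_z$ converge
geometrically to $\Gamma_{z_\infty}$ as well. Thus any compact subset of
$\cH^3/\Gamma_{z_\infty}$ embeds in $\cH^3/\Gamma_z$ with bilipschitz
constant tending to $1$. The integral inequalities in \eqref{eq:fns} are
strict, so they hold for the transplanted functions when $z$ is close to
$z_\infty$.

\subsection{Proof of Theorems~\ref{thma} and~\ref{thmb}}

Pull back the functions $u_j$ to $O_{\Gamma_{z_m}}$. By \eqref{eq:test}, the
form $\cE$ is negative definite on their span. Their sum $u$ satisfies
$u^4\leq u^2$, so that
\begin{equation}\label{eq:neg}
\frac{\cE(u)}{\bigl(\int_{O_\Gamma}u^4\bigr)^{1/2}}
\leq-3\sqrt{2\pi}\Bigl(\int_{\cH^3/\Gamma}u^2\Bigr)^{1/2}
<-3\sqrt{2\pi m},\qquad\Gamma=\Gamma_{z_m}.
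\end{equation}
The functions are supported away from the marked points. Since $c(T)$
converges in $C^2$ there, any structure produced from $O_{\Gamma_{z_m}}$ by
Theorem~\ref{thm:glue} has $\nu\geq m$ and $Y\leq-\sqrt m$ once $T$ is large
enough.

The groups $\Gamma_z$ are virtually free, so $O_{\Gamma_z}$ is unobstructed
and we may take $G$ to be trivial. In particular, any unobstructed self-dual
manifold may be included among the $P_j$, attached at a further point of the
fixed sphere. This proves Theorem~\ref{thmb}.

For Theorem~\ref{thma}, choose a smooth path $z(t)$ in $U$ with $z(m)=z_m$
for $m=0,1,2,\ldots$, and apply Remark~\ref{rem:fam}. It remains to check
that $Y(c_0)>0$ when $T(0)$ is large.

The limit set of the Fuchsian group $\Gamma_{z_0}$ has dimension less than
$1$, so $O_{\Gamma_{z_0}}$ has a conformal metric of positive scalar
curvature~\cite{Nay}. The other pieces are conformal to scalar-flat ALE
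spaces. In either case, Hardy's inequality and the conformal invariance of
$\cE$ give
\begin{equation*}
\cE(u)\geq\varepsilon\int u^2\qquad\text{on }(P_j^\circ,g_j)
\end{equation*}
for some $\varepsilon>0$ and all compactly supported $u$. Now take cut-off
functions as in the proof of \eqref{eq:est}, but with $\sum\beta_j^2=1$.
For the self-dual metric on $M$ we obtain
\begin{equation*}
\cE(u)=\sum_j\cE(\beta_ju)-6\sum_j\int|d\beta_j|^2u^2
\geq\bigl(\varepsilon-o(1)\bigr)\int u^2
\end{equation*}
as $T\to\infty$. So the conformal laplacian is positive for large $T$, and
$Y(c_0)>0$. This proves Theorem~\ref{thma}.

\section{Proof of Theorem~\ref{thmd}}

By Theorem~\ref{thmc} and Example~\ref{ex:23}, it suffices to find
hyperbolic tangles with two arcs, of orders $2$ and $3$, whose groups fall
into infinitely many isomorphism classes. We first construct tangles in
which every arc has order $3$, and then produce the arc of order $2$ by
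folding.

\subsection{Tangles of order three}

A compact orientable $3$-manifold with boundary, other than a ball, is
called \emph{excellent} if it is irreducible and has no essential disc,
annulus or torus. We need two results of Myers~\cite{Mye}.
\begin{enumerate}
\item Let $J$ be a compact proper $1$-manifold in a compact connected
orientable $3$-manifold, meeting each boundary sphere in at least two
points. Then $J$ is homotopic, relative to its boundary, to a $1$-manifold
with excellent exterior.
\item Suppose that a connected $3$-manifold is cut into excellent pieces by
a proper surface, each component of which has negative Euler characteristic.
Suppose also that the copies of this surface, and their complements in the
boundaries of the pieces, are incompressible. Then the manifold is
excellent.
\end{enumerate}

\begin{prop}\label{prop:three}
Consider two arcs in a ball, or four arcs in $S^2\times[0,1]$ each joining
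the two boundary spheres. If the exterior is excellent, then the orbifold
with cone angle $2\pi/3$ along each arc has a hyperbolic metric with totally
geodesic boundary.
\end{prop}

\subsubsection{Proof}
Any embedded sphere meets the arcs in an even number of points. So the
orientable proper $2$-suborbifolds of non-negative Euler characteristic are
tori, annuli, discs with at most one cone point, and spheres with zero or
two cone points. Each meets the exterior in a sphere, disc, annulus or
torus, which is inessential there.

The meridians of different arcs are not isotopic in the boundary of the
exterior. Hence a sphere with two cone points, or a disc with one, cuts off
a ball containing an unknotted arc. An incompressible annulus in the
exterior which is parallel to the boundary across one of the arcs is
compressible in the orbifold. It follows that none of these suborbifolds is
essential.

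The double of our orbifold is therefore irreducible and atoroidal, and it is
geometric by the orbifold theorem~\cite{BLP}. It contains an incompressible
suborbifold of negative Euler characteristic whose complement has no
essential annulus. So it is neither euclidean nor Seifert fibred, and must
be hyperbolic.

Now every smooth action of a finite group on a closed hyperbolic
$3$-manifold is conjugate to an isometric action~\cite{DL}. Applying this to
the cyclic triple cover of the double, we may take the doubling involution
to be an isometry. Its fixed set is then totally geodesic.

\subsection{Stacking and folding}

Let $E_k$ be a ball containing concentric spheres
$S_1,\ldots,S_k=\partial E_k$, each with four marked points. Join the points
of $S_1$ in pairs by two arcs inside $S_1$. Join the points of $S_i$ to
those of $S_{i+1}$ by four arcs in the shell between them. By (1), we may
choose the arcs so that the exterior in each of these $k$ pieces is
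excellent. Together they form two arcs in $E_k$.

Let $F\subset S_k$ be a disc containing one end of each arc, and let
$\sigma$ be a reflection of $F$ which exchanges these two points.
Identifying each $x\in F$ with $\sigma(x)$ turns $E_k$ into another ball.
The two arcs join up to form a single arc, which we label $(3,1)$. The fixed
set of $\sigma$ becomes a second properly embedded arc, which we label
$(2,1)$. Let $N_k$ be the orbifold of this labelled tangle.

The double cover of $N_k$ branched along the second arc consists of two
copies of $E_k$ glued along $F$. It is a ball containing two arcs of order
$3$. Their exterior is assembled from excellent pieces along four-holed
spheres and a twice-holed disc. The boundary curves of these surfaces are
essential in the boundaries of the pieces, so (2) applies and the exterior
is excellent. By Proposition~\ref{prop:three}, the double cover is
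hyperbolic with totally geodesic boundary.

The same is then true of the six-fold cyclic cover $N_k'$ of $N_k$, which is
a manifold. Apply~\cite{DL} to the action of $\Z_6\times\Z_2$ on the double
of $N_k'$. We conclude that $N_k$ itself is hyperbolic with totally geodesic
boundary. Its holonomy group $\Gamma_k$ is convex cocompact, so our tangle
has a hyperbolic structure.

\subsection{Distinguishing the groups}

The preimages of $S_1,\ldots,S_{k-1}$ in $N_k'$ are disjoint closed
surfaces. By Proposition~\ref{prop:three}, the pieces into which they and
the preimage of $F$ divide $N_k'$ have incompressible boundary and no
essential annuli. So these surfaces are incompressible, and no two are
parallel. By the Kneser--Haken finiteness theorem, the number of such
surfaces in a given compact manifold is bounded. Hence the $N_k'$ fall into
infinitely many homeomorphism classes.

By Johannson's theorem~\cite{Joh}, a compact Haken manifold with
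incompressible boundary and no essential annuli is determined by its
fundamental group. Since $\pi_1(N_k')$ is the commutator subgroup of
$\Gamma_k$, the groups $\Gamma_k$ fall into infinitely many isomorphism
classes. They are the orbifold fundamental groups of the $O_{\Gamma_k}$, and
Theorem~\ref{thmd} follows.

\end{document}
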